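\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lemma}[theo]{\bf Lemma}

\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[The TASEP product formula without queues]
{The product formula for the TASEP on a ring, without queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{TASEP, exclusion process, commuting operators, Markov chain}
\subjclass[2020]{60C05, 82B20}

\begin{abstract}
Aas and Sj{\"o}strand proved that when the large and the small particles of
the stationary multi-type TASEP on a ring occupy two separate arcs, their
arrangements are independent. We give a short, self-contained proof that
allows arbitrary multiplicities and size-dependent rates. The probabilities
of the arrangements of the small particles are shown to satisfy one linear
system, in which the large particles enter only through their number.
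\end{abstract}

\maketitle

\section{Introduction}
In the multi-type \emph{totally asymmetric simple exclusion process (TASEP)}
on a ring, particles of various sizes move to the left by overtaking larger
neighbours. We consider the version of Lam and Williams~\cite{lam-williams},
where the rate of a jump depends on the size of the jumping particle. Its
stationary distribution is complicated, but Aas and
Sj{\"o}strand~\cite{aas-sjostrand} discovered that it factors on the states
made of a block of large particles and a block of small ones.

We know of two earlier proofs. The original one starts from the description of
the stationary distribution by multi-line queues, which is due to Ferrari and
Martin~\cite{ferrari-martin} for equal rates, and which for general rates was
conjectured by Ayyer and Linusson~\cite{ayyer-linusson} and proved by Arita and
Mallick~\cite{arita-mallick}. It then combines two recurrences in an induction
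over the particle content. Cantini~\cite{cantini} gave a second proof, for
permutations and with a larger family of rates. He attaches a spectral
parameter to each site, derives exchange equations from the Yang--Baxter
equation, and obtains the factorization from a formula for one state in terms
of deformed double Schubert polynomials.

Aas and Sj{\"o}strand asked for a proof that avoids queues and stays with the
Markov process. The proof below uses only the generator of the process and
linear algebra. It needs no formula for the stationary distribution and no
recurrence between different particle contents or ring sizes.

Some ingredients are borrowed. The plan of finding linear relations whose
coefficients ignore one of the blocks comes from~\cite{aas-sjostrand}. Our
first lemma is an instance of the commutation of noncommutative elementary
symmetric functions of Fomin and Greene~\cite{fomin-greene}, in the cyclic form
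used by Lam~\cite{lam}; in the language of integrable systems it says that a
transfer matrix commutes with the generator. The three-site relation behind it
was observed for this TASEP by Crampe, Frappat, Ragoucy and
Vanicat~\cite{crampe}. We prove both the relation and the lemma in full. What
we believe to be new is the linear system of the second lemma and its use.

Section~\ref{sec:notation} states the theorem and Section~\ref{sec:bonds}
introduces the operators we work with. The two lemmas occupy
Sections~\ref{sec:first} and~\ref{sec:second}, and the theorem is deduced in
Section~\ref{sec:proof}. We close with two questions in
Section~\ref{sec:questions}.

\section{Notation and results}
\label{sec:notation}
A state is a word $w=w_1\dotsm w_n$ with letters in $\{1,2,\dotsc,\infty\}$,
whose sites are indexed modulo $n$. Each finite letter $a$ has a rate
$x_a=1/t_a>0$. In the TASEP, every pair $ba$ of cyclically adjacent letters
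with $a<b$ turns into $ab$ at rate $x_a$. We write $\pi(w)$ for the stationary
probability of $w$ in the chain on all rearrangements of $w$. A concatenation
$uv$ is \emph{decomposable} if each letter of $u$ exceeds each letter of $v$.

\begin{theo}[Aas and Sj{\"o}strand]\label{th:main}
If $uv$ is decomposable, $u$ has length $k$, and $v'$ is a rearrangement of
$v$, then
\[
\frac{\pi(uv)}{\pi(uv')}=\frac{\pi(\infty^k v)}{\pi(\infty^k v')}
\]
as rational functions of the $t_a$.
\end{theo}

The proof is in Section~\ref{sec:proof}. We first recall two standard facts.

\emph{Merging.} Every TASEP is an image of a TASEP on the set $S_n$ of
permutations of $1,\dotsc,n$. Indeed, let
$\theta\colon\{1,\dotsc,n\}\to\{1,2,\dotsc,\infty\}$ be weakly increasing, and
give the letter $i$ the rate $x_{\theta(i)}$ if $\theta(i)$ is finite and any
positive rate otherwise. When $\theta$ is applied letter by letter, exchanges
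of letters with equal images become invisible, and all other exchanges happen
at the correct rates. Hence $\theta$ carries one stationary distribution to the
other.

\emph{Irreducibility.} On $S_n$, the letter $1$ can always step out of the way
of the others. By induction we can therefore bring $2,\dotsc,n$ into any cyclic
order, and then move $1$ to any place among them. A further $n-1$ jumps of $1$
shift the whole word by one site. So this chain and its images are irreducible.
It follows that $\pi$ spans the solution space of the balance equations, and
that it is positive, invariant under cyclic shifts, and a continuous rational
function of the positive rates.

\section{Bond operators}
\label{sec:bonds}
Until the last step of the proof, all states are permutations and $n\ge3$. We
regard $S_n$ as a basis of a real vector space and extend $\pi$ linearly.
Operators act on the right, so $wXY$ means that $X$ is applied first.

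For $i\in\Z/n\Z$, let $L_i$ act on the letters at the sites $i$ and $i+1$ by
\[
(\dotsm ab\dotsm)L_i=x_a\,(\dotsm ba\dotsm),\qquad
(\dotsm ba\dotsm)L_i=-x_a\,(\dotsm ba\dotsm)\qquad(a<b).
\]
Then $\pi(wL_i)$ is the net flow into the state $w$ due to exchanges at these
two sites. With $L=L_0+\dotsb+L_{n-1}$, the balance equations read
\[
\pi(wL)=0\qquad\text{for all }w.
\]

Clearly $L_i$ and $L_j$ commute unless $j=i\pm1$. For neighbours, writing
$[X,Y]=XY-YX$, we have
\begin{equation}\label{eq:local}
[L_iL_{i+1},\,L_i+L_{i+1}]=0.
\end{equation}
To check this, let $a<b<c$ be the letters at the three sites involved, and put
$p=x_a$, $q=x_b$, $M=L_iL_{i+1}$ and $N=L_i+L_{i+1}$. The six cases are as
follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|r|r|r}
w & wM & wN & wMN=wNM\\ \hline
abc & p^2\,bca & p\,bac+q\,acb & p^2(q\,cba-p\,bca)\\
bac & -p^2\,bca & p\,bca-p\,bac & -p^2(q\,cba-p\,bca)\\
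acb & p^2\,cba & p\,cab-q\,acb & -p^2(p+q)\,cba\\
cab & -p^2\,cba & p\,cba-p\,cab & p^2(p+q)\,cba\\
bca & -pq\,cba & q\,cba-p\,bca & pq(p+q)\,cba\\
cba & pq\,cba & -(p+q)\,cba & -pq(p+q)\,cba
\end{array}
\]

\section{The first lemma}
\label{sec:first}
Given a proper subset $S$ of $\Z/n\Z$, choose $g\notin S$ and let $L_S$ be the
product of the $L_i$ with $i\in S$, taken in the order $g+1,g+2,\dotsc,g-1$.
The choice of $g$ is immaterial, since $L_i$ precedes $L_{i+1}$ whenever both
occur and all other pairs commute. Put
\[
H_m=\sum_{|S|=m}L_S .
\]
As $H_1=L$, the following lemma extends the balance equations.

\begin{lemma}\label{lm:first}
For $1\le m\le n-2$ and all $w$, we have $\pi(wH_m)=0$.
\end{lemma}
\begin{proof}
We show that $H_m$ commutes with $L$. Expand $[L_S,\sum_{j\in S}L_j]$ by the
Leibniz rule. Only pairs $i,i+1\in S$ contribute, and the contribution of such
a pair is $L_S$ with its factor $L_iL_{i+1}$ replaced by
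\[
[L_i,L_{i+1}]L_{i+1}+L_i[L_{i+1},L_i]=[L_iL_{i+1},\,L_i+L_{i+1}].
\]
This vanishes by~\eqref{eq:local}. Hence
\[
[H_m,L]=\sum_{|S|=m}\ \sum_{j\notin S}[L_S,L_j]
=\sum_{|T|=m+1}\ \sum_{j\in T}
\bigl(L_{T\setminus\{j\}}L_j-L_jL_{T\setminus\{j\}}\bigr).
\]
Each $T$ is a proper subset of the ring, so it splits into maximal runs of
consecutive elements. For such a run $r,r+1,\dotsc,s$ we have
\begin{align*}
L_{T\setminus\{j\}}L_j&=L_{j+1}L_{T\setminus\{j+1\}}\qquad(r\le j<s),\\
L_{T\setminus\{s\}}L_s&=L_rL_{T\setminus\{r\}}.
\end{align*}
In the first line both sides are $L_T$ with $L_jL_{j+1}$ replaced by
$L_{j+1}L_j$, and in the second both are $L_T$. Thus the terms of each run
cancel, and $[H_m,L]=0$.

Consequently $w\mapsto\pi(wH_m)$ solves the balance equations, so it equals
$\lambda\pi$ for a constant $\lambda$. Every $L_i$ annihilates the sum of all
permutations, and evaluating at that sum gives $\lambda=0$.
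\end{proof}

\section{The second lemma}
\label{sec:second}
Write $n=\ell+k$ with $\ell\ge2$ and $k\ge1$, and fix an arrangement $u$ of the
large letters $\ell+1,\dotsc,n$. Since $\pi(uv)=\pi(vu)$, we may put the small
letters first. Let $E$ be the span of the words $vu$ with $v\in S_\ell$.

The operators $L_1,\dotsc,L_{\ell-1}$ act inside $v$, and $L_0$ multiplies $vu$
by $-x_{v_1}$ because $u_k>v_1$. So $L_0,\dotsc,L_{\ell-1}$ preserve $E$, and
\emph{their matrices on $E$ do not depend on $u$}. When $k=1$, the only other
term in the balance equation at $vu$ is
$\pi(vuL_\ell)=x_{v_\ell}\pi(v_\ell v_1\dotsm v_{\ell-1}u)$, and we have a
closed system for the numbers $\pi(vu)$. Lemma~\ref{lm:first} provides such a
system for every $k$.

\begin{lemma}\label{lm:second}
For every $v\in S_\ell$,
\begin{equation}\label{eq:system}
x_{v_\ell}^k\,\pi(v_\ell v_1\dotsm v_{\ell-1}u)
=(-1)^k\sum_{\ell>i_1\ge\dotsb\ge i_k\ge0}\pi(vuL_{i_1}\dotsm L_{i_k}).
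\end{equation}
\end{lemma}
\begin{proof}
Let $S\subseteq\{0,\dotsc,n-1\}$ have at most $k$ elements. We claim that in
$vuL_S$ the factors of $L_S$ may be put in increasing order of their indices.
If $0\notin S$, this is the definition of $L_S$. If $0\in S$, then $S$ misses
some $g$ among the $k$ indices $\ell,\dotsc,n-1$, and $L_S=YL_0X$ with
$X=L_{S\cap[1,g-1]}$ and $Y=L_{S\cap[g+1,n-1]}$. Since $Y$ acts inside $u$, the
operator $L_0$ is multiplication by $-x_{v_1}$ whether it is applied before or
after $Y$. Since $X$ and $Y$ act on disjoint sets of sites, they commute. Thus
$vuL_S=vuL_0XY$, as claimed.

Let $z$ be an indeterminate. As $k\le n-2$, the claim and Lemma~\ref{lm:first}
give
\[
\pi\bigl(w(1+zL_0)(1+zL_1)\dotsm(1+zL_{n-1})\bigr)\equiv\pi(w)
\pmod{z^{k+1}}
\]
for all $w\in E$, and hence for all formal power series $w$ with coefficients
in $E$. Take
\[
w=vu\,(1+zL_{\ell-1})^{-1}\dotsm(1+zL_0)^{-1}
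\]
and compare the coefficients of $z^k$. From $\pi(w)$ we get the right-hand side
of~\eqref{eq:system}. On the other side, only the $k$ factors
$(1+zL_\ell)\dotsm(1+zL_{n-1})$ survive, so we get
$\pi(vuL_\ell\dotsm L_{n-1})$. These operators carry $v_\ell$ past all of $u$:
\[
vuL_\ell\dotsm L_{n-1}=x_{v_\ell}^k\;v_1\dotsm v_{\ell-1}\,u\,v_\ell .
\]
A cyclic shift now gives the left-hand side of~\eqref{eq:system}.
\end{proof}

\section{Finishing the proof}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $k\ge1$ and $\ell=n-k\ge2$, since otherwise there is nothing
to prove. We begin with permutations. Moving all terms of~\eqref{eq:system} to
the right, we see that the vector $(\pi(vu))_{v\in S_\ell}$ lies in the kernel
of a square matrix $A$ that is the same for all $u$. Its entries are
polynomials in $x_1,\dotsc,x_\ell$. We show that this kernel is a line for
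generic rates.

Substitute $x_1=0$ and $x_2=\dotsb=x_\ell=1$ in $A$, and order $S_\ell$
lexicographically by the positions of the letters $1,2,\dotsc,\ell$. When one
of $L_0,\dotsc,L_{\ell-1}$ changes the order of the small letters, it moves the
smaller of two letters to the right, which gives a later permutation. The word
$v_\ell v_1\dotsm v_{\ell-1}$ is also later than $v$, unless $v_\ell=1$, and
then its coefficient vanishes. So $A$ has become triangular.

The diagonal entry in row $v$ comes from the products
$(-L_{i_1})\dotsm(-L_{i_k})$ in which no factor moves a letter, and each of
them contributes $0$ or $1$. If $v_1\ne1$, then $(-L_0)^k$ contributes $1$. If
$v_1=1$ and $v_i>v_{i+1}$ for some $i$, then $(-L_i)^k$ contributes $1$. Hence
the diagonal entry is positive for every $v\ne12\dotsm\ell$, and $A$ has a minor
of size $\ell!-1$ that is a nonzero polynomial.

For positive rates at which this minor does not vanish, the vectors
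$(\pi(vu))_{v}$ belonging to different $u$ are therefore proportional. By
continuity they are proportional for all positive rates. In other words, for
decomposable permutations,
\begin{equation}\label{eq:product}
\pi(uv)=\pi(vu)=F(u)\,G(v)
\end{equation}
with positive functions $F$ and $G$.

Now let $uv$ be any decomposable word. Let $\theta(1)\le\dotsb\le\theta(n)$ be
its letters in sorted order, and choose rates on $S_n$ as in
Section~\ref{sec:notation}. The permutations that $\theta$ merges to $uv$ are
the words $\tilde u\tilde v$ with $\theta(\tilde u)=u$ and
$\theta(\tilde v)=v$, where $\tilde v\in S_\ell$ and $\tilde u$ is an
arrangement of $\ell+1,\dotsc,n$. Sending $\ell+1,\dotsc,n$ to $\infty$ instead
merges the same chain to the one containing $\infty^kv$. By~\eqref{eq:product},
\[
\pi(uv)=\sum_{\theta(\tilde u)=u}F(\tilde u)\sum_{\theta(\tilde v)=v}G(\tilde v),
\qquad
\pi(\infty^kv)=\sum_{\tilde u}F(\tilde u)\sum_{\theta(\tilde v)=v}G(\tilde v).
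\]
So $\pi(uv)/\pi(\infty^kv)$ does not change when $v$ is rearranged. This holds
for all positive rates, and hence as an identity of rational functions.
\end{proof}

\subsubsection*{Example}
Let $\ell=2$ and $v=21$. Here $L_1$ and $L_0$ multiply $vu$ by $-x_1$ and
$-x_2$, respectively, so~\eqref{eq:system} says that
\[
x_1^k\,\pi(12u)=(x_1^k+x_1^{k-1}x_2+\dotsb+x_2^k)\,\pi(21u)
\]
for every arrangement $u$ of $3,\dotsc,k+2$. With $k=2$ and equal rates we get
$\pi(3412)/\pi(3421)=\pi(4312)/\pi(4321)=3$, in agreement with the values
computed in~\cite{aas-sjostrand}.

\section{Open questions}
\label{sec:questions}
For $k=1$, equation~\eqref{eq:system} expresses a balance of probability flows.
Does it have a similar meaning for larger $k$? That would turn our argument into
a fully probabilistic one.

Lemma~\ref{lm:first} holds at every state, whether decomposable or not. Can it
be used to attack the conjecture of~\cite{aas-sjostrand} on the most and the
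least likely order of the large letters when they are interspersed with the
small ones?

\end{document}
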